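\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title[The spectrum of generalized Thue--Morse polynomials]{The multifractal spectrum of generalized Thue--Morse polynomials: end point, analyticity and phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma_N^{(c)}$, $0<c<1$, be the generalized Thue--Morse polynomials. Fan, Schmeling and Shen identified the multifractal spectrum of $\lim n^{-1}\log|\sigma^{(c)}_{2^n}(x)|$, except at its left end point, with the Legendre transform of a pressure function. We prove that the spectrum vanishes at this end point whenever it is finite, and that the pressure has at most one phase transition. For every $c$, the graph of the spectrum consists of a strictly concave real analytic arc and at most one straight piece. The straight piece is absent for almost every $c$, and present for a set of $c$ of Hausdorff dimension one.
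\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For a H\"older potential over a mixing conformal expanding map, the pressure is real analytic, and so is the dimension spectrum of the Birkhoff averages \cite{PW}. Both properties may be lost in the presence of a singularity, as the geometric potentials of quadratic maps illustrate for the pressure \cite{CRL}. In this paper we determine what survives for the doubling map $Tx=2x$ of $\T=\R/\Z$ and the potentials
$$f_c(x)=\log|\cos\pi(x+c)|=\log|\sin\pi(x-b)|,\qquad b:=\tfrac12-c .$$

These potentials come from the sum $s_2(n)$ of the binary digits of $n$. The generalized Thue--Morse polynomials $\sigma_N^{(c)}(x)=\sum_{n<N}e^{2\pi i(cs_2(n)+nx)}$ satisfy
$$\log|\sigma^{(c)}_{2^n}(x)|=n\log2+S_nf_c(x),\qquad S_nf_c:=\sum_{k=0}^{n-1}f_c\circ T^k .$$
Their pointwise growth is therefore described by
$$E_c(\alpha)=\Big\{x\in\T:\lim_{n\to\infty}\tfrac1nS_nf_c(x)=\alpha\Big\},\qquad D_c(\alpha)=\dim_HE_c(\alpha)\qquad(\alpha\in\R).$$
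We assume $0<c<1$ throughout. The degenerate case $c=0$ is solved explicitly in \cite[Section 5]{FSS2}.

Let $\mathcal M_T$ be the set of invariant probability measures, and let $\alpha(c)$ and $\beta(c)$ be the infimum and the supremum of $\int f_c\,d\mu$ over $\mathcal M_T$. Put
\begin{gather*}
p_c(t)=\sup\Big\{h_\mu+t\int f_c\,d\mu:\ \mu\in\mathcal M_T,\ b\notin\supp\mu\Big\},\\
p_c^*(\alpha)=\inf_{t\in\R}\,(p_c(t)-t\alpha),\qquad m_c^*=\liminf_{n\to\infty}\tfrac1nS_nf_c(Tb).
\end{gather*}
We shall use the following results. The first three are due to Fan, Schmeling and Shen; for $c=1/2$ the spectrum was found in \cite{BGKS}. The fourth is due to Gohlke, Kesseb\"ohmer and Schindler for $t\ge0$, and to Gohlke, Lamprinakis and Schmeling for $t<0$.
\medskip

{\em
{\rm (I) \cite{FSS1}} Exactly one measure $\mu_{\max}$ attains $\beta(c)$, and it is Sturmian. Moreover $S_nf_c\le n\beta(c)+C$ for all $n$, with $C$ depending only on $c$.

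{\rm (II) \cite[Theorems A and 3.2]{FSS2}} The conditions $\alpha(c)=-\infty$ and $m_c^*=-\infty$ are equivalent. They hold when $b$ is periodic, and they define a residual set of dimension zero. For almost every $c$, $\frac1nS_nf_c(Tb)\to-\log2$.

{\rm (III) \cite[Theorem B and its proof]{FSS2}} $D_c=p_c^*/\log2$ on $(\alpha(c),\beta(c))$, and $D_c(\beta(c))=p_c^*(\beta(c))=0$. The set $E_c(\alpha)$ is empty for $\alpha>\beta(c)$ and has dimension zero for $\alpha<\alpha(c)$.

{\rm (IV) \cite{GKS,GLS}} The value $p_c(t)$ does not change if the supremum is taken over all of $\mathcal M_T$.
}
\medskip

The value $D_c(\alpha(c))$ is missing from (III), and it is also left out of the statements in \cite{GKS,GLS}. Concerning regularity, those two papers study the dependence of $p_c(t)$ on $c$. In the variable $t$, the strongest result we know of is that of Nicol and Schindler \cite{NS}: $p_c$ is differentiable at $t=0$ if $b$ is preperiodic and not periodic.

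Our first theorem covers all $c$ and all $t$. Define
$$t_c=0\ \text{ if }\alpha(c)=-\infty,\qquad t_c=\inf\{t:p_c(t)>t\alpha(c)\}\ \text{ otherwise}.$$

\noindent{\bf Theorem A.} {\em Let $0<c<1$.

{\rm(1)} We have $-\infty\le t_c\le0$, and $t_c=0$ only if $\alpha(c)=-\infty$. For $t<t_c$, $p_c(t)=t\alpha(c)$.

{\rm(2)} On $(t_c,\infty)$ the function $p_c$ is real analytic and $p_c''>0$. Moreover $p_c'(0+)=-\log2$.

{\rm(3)} If $\alpha(c)>-\infty$, then every measure attaining $\alpha(c)$ has zero entropy, and $p_c(t)-t\alpha(c)\to0$ as $t\to-\infty$.}
\medskip

Parts (1) and (2) are proved in Section 3. We induce on a neighbourhood of $b$, following the plan of Przytycki and Rivera-Letelier \cite{PRL} for rational maps. To get bounded distortion with no assumption on the orbit of $b$, we replace the good times of \cite{FSS2} by a version of the hyperbolic times of Alves \cite{Alves}.

Part (3) is proved in Section 4. For real analytic potentials, zero entropy of optimizing measures is a theorem of Gao and Shen \cite{GS}, and we borrow their idea of comparing analytic functions attached to different pasts of a point. In our case these are entire functions, which we distinguish by their zeros. The limit in (3) needs a further argument, because a limit of almost minimizing measures need not be minimizing.

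The next theorem is the main result. Let $\alpha_*(c)=\lim_{t\downarrow t_c}p_c'(t)$.
\medskip

\noindent{\bf Theorem B.} {\em Let $0<c<1$ and $\alpha\in\R$.

{\rm(1)} $E_c(\alpha)\ne\emptyset$ if and only if $\alpha(c)\le\alpha\le\beta(c)$. For all these $\alpha$, end points included, $D_c(\alpha)=p_c^*(\alpha)/\log2$.

{\rm(2)} If $\alpha(c)>-\infty$, then $D_c(\alpha(c))=0$.

{\rm(3)} On $(\alpha_*(c),\beta(c))$ the function $D_c$ is real analytic and $D_c''<0$.

{\rm(4)} If $t_c=-\infty$, then $\alpha_*(c)=\alpha(c)$. If $t_c=0$, then $\alpha_*(c)=-\log 2$ and $D_c=1$ on $(-\infty,-\log2]$. If $-\infty<t_c<0$, then
$$D_c(\alpha)=\frac{|t_c|\,(\alpha-\alpha(c))}{\log2}\qquad(\alpha(c)\le\alpha\le\alpha_*(c)).$$}

The plateau in the case $t_c=0$ already appears in \cite{FSS2}. It is natural to ask whether $\alpha(c)>-\infty$ forces $t_c=-\infty$, so that the spectrum is analytic on all of $(\alpha(c),\beta(c))$ as in the H\"older case. This is true almost surely, but the exceptions have full dimension.
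\medskip

\noindent{\bf Theorem C.} {\em
{\rm(1)} For Lebesgue almost every $c$, we have $\alpha(c)<-2\log2$ and $t_c=-\infty$.

{\rm(2)} Let $c\in(0,1)$ be rational. Then $t_c=0$ if its reduced denominator is $\equiv2\pmod4$, and $t_c=-\infty$ otherwise.

{\rm(3)} The set of $c$ with $-\infty<t_c<0$ and $\alpha_*(c)>\alpha(c)$ has Hausdorff dimension one. For these $c$, $p_c$ is finite everywhere and is not differentiable at $t_c$, and $D_c$ is not analytic at the interior point $\alpha_*(c)$.}
\medskip

Theorems B and C are proved in Sections 5 and 6. The mechanism behind Theorem C(3), a non-recurrent singular orbit whose Birkhoff sums have a prescribed sublinear drift, is the one found by Coronel and Rivera-Letelier \cite{CRL} in the quadratic family.

\section{Pressure, periodic points and induced maps}

We write $f=f_c$, $p=p_c$, $x_j=T^jx$ and $b_j=T^jb$, and $d$ is the distance on $\T$. We have $f\le0$, $|f'(x)|\le1/d(x,b)$ and $2d(x,b)\le e^{f(x)}\le\pi d(x,b)$. Since $e^f$ is $\pi$-Lipschitz,
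\begin{equation}\label{basic}
f(y)\le f(x)+\log\Big(1+\frac{2d(x,y)}{d(x,b)}\Big)\le f(x)+\frac{2d(x,y)}{d(x,b)}\qquad(x\neq b).
\end{equation}
Every $x$ is within $2^{-m}$ of some $y\in\Fix T^m$, and $S_mf(y)\ge m\alpha(c)$. Hence, if $x_j\ne b$ for $j<m$,
\begin{equation}\label{closing}
S_mf(x)\ge m\alpha(c)-2\sum_{j<m}\frac{2^{j-m}}{d(x_j,b)} .
\end{equation}
By (IV) and $\int f\,dx=-\log2$, we have $p(0)=\log 2$ and
\begin{equation}\label{plow}
p(t)\ge\max\{t\alpha(c),\ t\beta(c),\ (1-t)\log2\}\qquad(t\ne0).
\end{equation}

\subsection{Subsystems avoiding $b$}
Let $K_\delta=\{x:d(x_j,b)\ge\delta\text{ for all }j\ge0\}$, and let $p(t;\delta)$ be the pressure of $tf$ on $K_\delta$. It is continuous in $t$, and $p(t)=\sup_\delta p(t;\delta)$. By \cite[Proposition 6.2]{FSS2}, which uses $c\neq0$, each $K_\delta$ lies in the maximal invariant set $K\not\ni b$ of an irreducible aperiodic Markov subsystem of $T$. On $K$ the function $f$ is Lipschitz, and the pressure is the growth rate of the sums over periodic points. Let $Z_n(t)$ be the sum of $e^{tS_nf(x)}$ over those $x\in\Fix T^n$ whose orbit avoids $b$. It follows that
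\begin{equation}\label{Zlow}
\limsup_{n\to\infty}\tfrac1n\log Z_n(t)\ge p(t).
\end{equation}

\begin{lemma}\label{gap}
We have $p(t;\delta)<p(t)$ for all $t\in\R$ and $\delta>0$, and $p(t)>t\beta(c)$ for $t>0$.
\end{lemma}
\begin{proof}
Take $K$ as above, containing $K_\delta$ and a periodic orbit outside $K_\delta$. On $K$ the potential $tf$ has a unique equilibrium state, whose support contains all periodic points of $K$. So an equilibrium state on $K_\delta$ is not one on $K$. This gives the first assertion.

By (I), $v=\sup_{n\ge0}(S_nf-n\beta(c))$ is bounded. The function $f-\beta(c)+v\circ T-v$ is non-positive and has $\mu_{\max}$-integral zero. Hence $f$ is essentially bounded for $\mu_{\max}$, and this measure is carried by some $K_\delta$. Thus $t\beta(c)\le p(t;\delta)<p(t)$.
\end{proof}

\subsection{Inducing schemes}
Let $O$ be one of the cycles $\{0\}$, $\{\frac13,\frac23\}$ which does not meet the forward orbit of $b$. The set $T^{-k}O$ cuts $\T$ into half-open intervals $[u,v)$ of length at most $2^{-k}$, the {\em pieces of depth $k$}. These partitions are nested, and $T$ maps each piece of depth $k+1$ bijectively onto one of depth $k$.

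Given $L\ge2$, let $Y$ be the piece of depth $L$ containing $b$. Then $b$ is interior to $Y$. Fix a periodic point $y_*\in Y$ whose orbit avoids $b$, and fix $\delta>0$ with $B(b,\delta)\subset Y$ and $y_*\in K_\delta$. Put
$$\mathcal A_r=\{z\in T^{-r}y_*:\ z_j\notin Y\text{ for }0\le j<r\},\qquad A_r(t)=\sum_{z\in\mathcal A_r}e^{tS_rf(z)} .$$
Since $\mathcal A_r$ is an $(r,\frac14)$-separated subset of $K_\delta$,
\begin{equation}\label{landing}
\limsup_{r\to\infty}\tfrac1r\log A_r(t)\le p(t;\delta).
\end{equation}

An {\em inducing scheme} is a countable family $\mathcal J$ of disjoint pieces $J\subset Y$, where $J$ has depth $L+R_J$, $R_J\ge1$ and $T^{R_J}J=Y$, such that
\begin{equation}\label{dist}
\sup_{J\in\mathcal J}\ \sup_{x\in J}\ \sum_{j<R_J}\frac{2^{j-R_J}}{d(x_j,b)}<\infty .
\end{equation}
On $J$ put $R=R_J$, $F=T^R$ and $\Phi=S_Rf$, and let $x_J\in J$ be the point with $F(x_J)=y_*$. By \eqref{dist}, the functions $\Phi\circ(F|_J)^{-1}$ are uniformly Lipschitz. So $t\Phi-sR$ defines a locally H\"older potential on the full shift $\mathcal J^{\N}$. We denote its pressure by $Q(t,s)$, and we use the following standard facts \cite[Chapter 2 and Section 4.8]{MU}.
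\smallskip

(P1) $Q$ is convex. It is the growth rate of the sums over periodic points of the shift, and it is the supremum of the pressures of the finite subfamilies of $\mathcal J$. Also $\sum_J\inf_Je^{t\Phi-sR}\le e^{Q(t,s)}\le\sum_J\sup_Je^{t\Phi-sR}$.

(P2) $h_\nu+\int(t\Phi-sR)\,d\nu\le Q(t,s)$ for each invariant $\nu$ which integrates $\Phi$ and $R$. If $\sum_J\sup_J(R+|\Phi|)e^{t\Phi-sR}<\infty$, then the invariant Gibbs measure $\nu$ integrates $\Phi$ and $R$ and gives equality. It has positive entropy if $\#\mathcal J\ge2$.

(P3) In the interior of $\{Q<\infty\}$, $Q$ is real analytic, with $\partial_tQ=\int\Phi\,d\nu$ and $\partial_sQ=-\int R\,d\nu$ for the Gibbs measure $\nu$. The derivative $(\partial_t+a\partial_s)^2Q$ vanishes only if $\Phi-aR$ is cohomologous to a constant, with a bounded transfer function.
\smallskip

Call $x\in\Fix T^n$ {\em induced} if its orbit contains a point $x'$ such that $F^kx'=x'$ and $\sum_{i<k}R(F^ix')=n$ for some $k$.

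\begin{lemma}\label{Qp}
{\rm(a)} If $s>p(t)$, then $Q(t,s)\le0$.

{\rm(b)} If $Q(t,s)<0$, then the induced points contribute $O(ne^{sn})$ to $Z_n(t)$.
\end{lemma}
\begin{proof}
(a) If $Q(t,s)>0$, some finite subfamily has positive pressure. The periodic points which it codes lie in one set $K_{\delta'}$. Distinct words of the same total time $n$ define disjoint pieces, so at most two of them code the same point of $\Fix T^n$. Therefore
$$\sum_ne^{-sn}\sum_{x\in K_{\delta'}\cap\Fix T^n}e^{tS_nf(x)}=\infty,$$
and $s\le p(t;\delta')\le p(t)$.

(b) The weights of the periodic points of the shift, over all periods, have a finite sum. Each $x'$ accounts for at most $n$ points $x$.
\end{proof}

\section{Analyticity of $p_c$ on $(t_c,\infty)$}

\subsection{Shadows and free times}
Let $U_0=\T$, and let $U_k$ be the union of the pieces of depth $k$ which meet $B(b,2^{-k})$. These sets decrease. For $x\ne b$ put $q(x)=\max\{k:x\in U_k\}$. Then $\{q=k\}$ is a union of pieces of depth $k+1$, $q\ge L$ on $Y$, and
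\begin{equation}\label{depth}
2^{-q(x)-1}\le d(x,b)<2^{1-q(x)},\qquad f(x)\ge-q(x)\log2 .
\end{equation}
Fix $0<\eps<1$ and $L\ge6$, and define
$$\ell(x)=\lceil(1+\eps)q(x)\rceil\ \text{ for }x\in Y\setminus\{b\},\qquad\ell(b)=\infty,\qquad\ell(x)=1\ \text{ for }x\notin Y.$$
We call $[j,j+\ell(x_j))$ the {\em shadow} of the time $j$. A time $n\ge1$ is {\em free} for $x$ if $j+\ell(x_j)\le n$ for all $0\le j<n$. Let $\rho(x)\le\infty$ be the first free time. For a two-sided orbit $(x_j)_{j\in\Z}$, free times are defined in the same way, using all $j<n$.

If $n$ is free, then $n+m$ is free exactly when $m$ is free for $x_n$. Also $\rho=1$ outside $Y$ and $\rho>L$ on $Y$. Finally, $d(x,b)\ge\delta2^{-\ell(x)/(1+\eps)}$ for all $x$. So if $j+\ell(x_j)\le m+\Delta$ for all $0\le j<m$, then
\begin{equation}\label{hyp}
d(x_j,b)\ge\delta\,2^{-(m+\Delta-j)/(1+\eps)}\quad(0\le j<m),\qquad\sum_{j<m}\frac{2^{j-m}}{d(x_j,b)}\le C_\Delta .
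\end{equation}

Orbits without free times have little entropy. Put
$$\eta=\eta(\eps,L)=\eps\log2+H(3/L)+(3/L)\log10,$$
where $H(u)=-u\log u-(1-u)\log(1-u)$. Note that $\eta\to0$ as $\eps\to0$ and $L\to\infty$.

\begin{lemma}\label{count}
{\rm(a)} The set $\{\rho\ge m\}$ meets $O(e^{\eta m})$ dyadic intervals of length $2^{-m}$.

{\rm(b)} A two-sided orbit which stays at a positive distance from $b$ and has no free time contains a point with $\rho=\infty$.
\end{lemma}
\begin{proof}
(a) Let $\rho(x)\ge m\ge2L$. Then $x\in Y$. Put $j_0=0$ and $e_i=j_i+\ell(x_{j_i})$. As long as $e_i<m$, let $j_{i+1}$ maximize $j+\ell(x_j)$ over $0\le j<e_i$. Since $e_i$ is not free, $e_{i+1}>e_i$ and $x_{j_{i+1}}\in Y$. For $i\ge1$, the maximality of $e_i$ gives $j_{i+1}\ge e_{i-1}$. Hence the $j_i$ increase, and $j_{i+1}-j_{i-1}>L$. So they cut $[0,m)$ into at most $3m/L$ blocks, and there are at most $e^{mH(3/L)}$ such subdivisions.

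A block starting at $j_i$ has length $k\le\ell(x_{j_i})$, so $d(x_{j_i},b)<2^{2-(1-\eps)k}$ by \eqref{depth}. This leaves at most $10\cdot2^{\eps k}$ possibilities for the first $k$ binary digits of $x_{j_i}$. Multiplying over the blocks proves (a).

(b) Along the orbit $\ell$ is bounded, so some $j_0<0$ maximizes $j+\ell(x_j)$ over $j<0$. A time $n>j_0$ either lies in the shadow of $j_0$, or satisfies $j<n<j+\ell(x_j)$ for some $j\ge0$. Thus $\rho(x_{j_0})=\infty$.
\end{proof}

\begin{definition}\label{floor}
A real number $\kappa$ is a {\em floor} if the following holds for all sufficiently small $\eps$ and all sufficiently large $L$. For each $\Delta\ge0$ there is $C$ such that $S_mf(x)\ge\kappa m-C$ whenever $\rho(x)\ge m$ and $j+\ell(x_j)\le m+\Delta$ for all $0\le j<m$.
\end{definition}

By \eqref{closing} and \eqref{hyp}, $\alpha(c)$ is a floor when it is finite. A better floor will be found in Section 6.

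\subsection{A criterion for analyticity}

\begin{prop}\label{crit}
Suppose either that $t_0>0$, or that $t_0\le0$, $\alpha(c)>-\infty$ and $p(t_0)>t_0\kappa$ for some floor $\kappa$. Then $p$ is real analytic near $t_0$, and equality holds in \eqref{Zlow} at $t_0$. If $p''(t_0)=0$, then $p$ is affine near $t_0$.
\end{prop}
\begin{proof}
Let $\Lambda_0(t)=t\beta(c)$ for $t\ge0$ and, in the second case, $\Lambda_0(t)=t\kappa$ for $t<0$. We have $\Lambda_0(t_0)<p(t_0)$, by hypothesis or by Lemma \ref{gap}. Take $\eps$ small and $L$ large, so that $\eta+\Lambda_0(t_0)<p(t_0)$. Near $t_0$ the convex function $p$ is finite, hence continuous. By Lemma \ref{gap},
$$\Lambda(t):=\max\{\eta+\Lambda_0(t),\,p(t;\delta)\}<p(t)$$
on a neighbourhood of $t_0$. We keep $t$ in this neighbourhood.

{\em Step 1: the scheme.} For $x\in Y$, let $R(x)$ be the first free time $n$ with $x_n\in Y$. Suppose $R(x)=n<\infty$, and let $J$ be the piece of depth $L+n$ containing $x$. Then $T^nJ=Y$. For $j<n$, the piece $T^jJ$ is disjoint from $Y$ or contained in $Y$. In the latter case $q(x_j)+1\le\ell(x_j)\le n-j$, so $q$ is constant on $T^jJ$. Thus $\ell\circ T^j$ is constant on $J$ for all $j<n$, and $R=n$ on $J$. These pieces $J$ form an inducing scheme, by \eqref{hyp} with $\Delta=0$.

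{\em Step 2: $Q(t,s)<\infty$ for $s>\Lambda(t)$.} Let $R_J=n$ and $m=\rho(x_J)\le n$. From time $m$ on, all times are free up to and including the first visit to $Y$. Hence $z=T^mx_J\in\mathcal A_{n-m}$. Given $m$ and $z$, Lemma \ref{count}(a) leaves $O(e^{\eta m})$ choices for $x_J$. Moreover $tS_mf(x_J)\le m\Lambda_0(t)+O(1)$, by (I) or by Definition \ref{floor}. Therefore
$$\sum_{R_J=n}e^{t\Phi(x_J)}\le C\sum_{m=1}^ne^{m(\eta+\Lambda_0(t))}A_{n-m}(t),$$
and the claim follows from \eqref{landing} and (P1).

{\em Step 3: $Q(t,p(t))=0$.} Consider the two-sided periodic orbit of a point counted in $Z_n(t)$. If it has a free time and meets $Y$, then it is in $Y$ at some free time. The set of such times is $n$-periodic, and $F$ leads from each of them to the next. So the point is induced. If the orbit avoids $Y$, it lies in $K_\delta$. If it has no free time, it contains a point with $\rho=\infty$. By Lemma \ref{count} there are $O(ne^{\eta n})$ points of this last kind. Each of them satisfies $tS_nf\le n\Lambda_0(t)$; for $t<0$ this follows on letting $m\to\infty$ in Definition \ref{floor}.

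So the contribution of the non-induced points has growth rate at most $\Lambda(t)$. By Lemma \ref{Qp}(b),
\begin{equation}\label{Zup}
Q(t,s)<0\ \Longrightarrow\ \limsup_{n\to\infty}\tfrac1n\log Z_n(t)\le\max\{s,\Lambda(t)\}.
\end{equation}
With \eqref{Zlow}, this gives $Q(t,s)\ge0$ for $s<p(t)$. By Step 2, $(t,p(t))$ is interior to $\{Q<\infty\}$. Lemma \ref{Qp}(a) and continuity now give $Q(t,p(t))=0$.

{\em Step 4: conclusion.} Since $\partial_sQ<0$, $p$ is analytic by the implicit function theorem. Also $Q(t,s)<0$ for $s>p(t)$, so \eqref{Zup} gives equality in \eqref{Zlow}. Let $a=p'(t_0)$ and suppose $p''(t_0)=0$. Differentiating $Q(t,p(t))=0$ twice and using (P3), we find that $\Phi-aR$ is cohomologous to zero. Then $Q(t,p(t_0)+a(t-t_0))=0$ for all $t$, and $p$ is affine near $t_0$.
\end{proof}

\subsection{Proof of Theorem A(1) and (2)}
If $\alpha(c)=-\infty$, then $p(t)=+\infty$ for $t<0$ by \eqref{plow}. Otherwise $p(t)-t\alpha(c)$ is finite, convex, non-negative and non-decreasing, and it equals $\log2$ at $0$. This proves (1). Proposition \ref{crit}, with $\kappa=\alpha(c)$ when $t_0\le 0$, shows that $p$ is analytic on $(t_c,\infty)$.

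For $t>0$ choose $\mu_t$ with $h_{\mu_t}+t\int f\,d\mu_t\ge p(t)-t^2$. By \eqref{plow}, $h_{\mu_t}\to\log2$ as $t\downarrow0$, so $\mu_t$ tends to Lebesgue measure. We have
$$-\log2\le\frac{p(t)-\log2}{t}\le\int f\,d\mu_t+t,$$
and $f$ is upper semi-continuous. Hence $p'(0+)=-\log2$. On the other hand $p(t)/t\to\beta(c)$ as $t\to\infty$, and $\beta(c)>-\log2$ by (I). So the analytic function $p$ is affine on no subinterval of $(t_c,\infty)$, and $p''>0$ by Proposition \ref{crit}. \qed

\section{Minimization for $f_c$ and the limit of $p_c(t)-t\alpha(c)$}

In this section we prove Theorem A(3). We assume $\alpha(c)>-\infty$. Then $b\ne0$, and $b\neq\frac12$ because $c\ne0$. Hence $2b\notin\Z$.

\subsection{Minimizing measures have zero entropy}

\begin{prop}\label{zero}
If $\mu\in\mathcal M_T$ and $\int f\,d\mu=\alpha(c)$, then $h_\mu=0$.
\end{prop}
\begin{proof}
Almost every ergodic component of $\mu$ is minimizing. So suppose, for a contradiction, that $\mu$ is ergodic and $h_\mu>0$. We realize the natural extension on pairs $(\omega,x)\in\{0,1\}^{\N}\times[0,1)$. The point at time $-k$ is $\tau_{\omega,k}x$, where
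$$\tau_{\omega,k}z=2^{-k}(z+\omega_1+2\omega_2+\dots+2^{k-1}\omega_k).$$
There is a set $\Omega$ of full measure on which the following hold.
\begin{itemize}
\item[(i)] $d(\tau_{\omega,k}x,b)$ is positive for all $k\ge1$, and at least $2^{-k/2}$ for large $k$.
\item[(ii)] For some $m_i\to\infty$, $\tau_{\omega,m_i}x\to x$ and $S_{m_i}f(\tau_{\omega,m_i}x)-m_i\alpha(c)\to0$.
\end{itemize}
Property (i) holds because $f$ is integrable. Property (ii) follows from Atkinson's theorem \cite{Atk}, applied to the inverse map. It states that, for an integrable function of mean zero over an ergodic system, almost every point of a measurable set returns to this set at arbitrarily large times at which the Birkhoff sum is arbitrarily small.

For $(\omega,x)\in\Omega$, the product
$$G_{\omega,x}(z)=\prod_{k=1}^\infty\frac{\sin\pi(\tau_{\omega,k}z-b)}{\sin\pi(\tau_{\omega,k}x-b)}$$
converges locally uniformly on $\mathbb C$, by (i). It is an entire function, real on $\R$, with $G_{\omega,x}(x)=1$.

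{\em Step 1: if $(\omega',x),(\omega,y)\in\Omega$, then $|G_{\omega',x}(y)\,G_{\omega,y}(x)|\ge1$.} Let $m_i$ and $n_i$ be the times given by (ii) for these two pairs. Let $u_i,v_i\in[0,1]$ solve $u_i=\tau_{\omega',m_i}v_i$ and $v_i=\tau_{\omega,n_i}u_i$. Then $u_i\to x$ and $v_i\to y$. As $u_i\in\Fix T^{m_i+n_i}$,
$$\big(S_{m_i}f(u_i)-m_i\alpha(c)\big)+\big(S_{n_i}f(v_i)-n_i\alpha(c)\big)\ge0 .$$
Now $\exp\big(S_{m_i}f(u_i)-S_{m_i}f(\tau_{\omega',m_i}x)\big)$ is the modulus of the $m_i$-th partial product of $G_{\omega',x}(v_i)$. By (ii), the exponential of the first bracket tends to $|G_{\omega',x}(y)|$. Likewise that of the second tends to $|G_{\omega,y}(x)|$.

{\em Step 2: $G_{\omega,x}$ depends only on $x$.} Let $\mu_\omega$ be the conditional law of $x$ given $\omega$. By the ergodic theorem for the information function, the dyadic interval of length $2^{-n}$ containing $x$ almost surely has $\mu_\omega$-measure $e^{-nh_\mu+o(n)}$. So almost every $\mu_\omega$ has no atoms. Consequently there is $\Omega'\subset\Omega$ of full measure such that, for $(\omega,x)\in\Omega'$, there are points $y>x$ arbitrarily close to $x$ with $(\omega,y)\in\Omega$.

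Let $(\omega,x),(\omega',x)\in\Omega'$. For $y$ as above, $G_{\omega,y}(x)=1/G_{\omega,x}(y)$. Step 1 gives $G_{\omega',x}(y)\ge G_{\omega,x}(y)$, both sides being positive for $y$ near $x$. By symmetry, the opposite inequality holds along another sequence decreasing to $x$. So the zeros of the difference accumulate at $x$, and $G_{\omega',x}\equiv G_{\omega,x}$.

{\em Step 3: $G_{\omega,x}$ determines $\omega_1$.} The zero set of $G_{\omega,x}$ is the union of the sets
$$\Gamma_k(\omega)=\{z:\tau_{\omega,k}z\in b+\Z\}\subset2^kb+\Z\qquad(k\ge1),$$
and $\Gamma_k(\omega)$ is an arithmetic progression of step $2^k$. Suppose $G_{\omega',x}\equiv G_{\omega,x}$ and $\omega_1'\ne\omega_1$. Then $\Gamma_1(\omega')$ is disjoint from $\Gamma_1(\omega)$. It is also disjoint from $\Gamma_2(\omega)$, since $2b\notin\Z$. Hence $\Gamma_1(\omega')\subset\bigcup_{k\ge3}\Gamma_k(\omega)$.

The interval $[x-r,x+r]$ contains at least $r-1$ points of $\Gamma_1(\omega')$. It contains at most $2^{1-k}r+1$ points of $\Gamma_k(\omega)$, and none if $2^kd(\tau_{\omega,k}x,b)>r$. By (i) we get $r-1\le r/2+O(\log r)$, which is false for large $r$.

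By Steps 2 and 3, $\omega_1$ is almost surely a function of $x$. But $h_\mu$ is the conditional entropy of $\omega_1$ given $x$, so $h_\mu=0$.
\end{proof}

\subsection{Almost minimizing measures}
To pass to the limit without losing the contribution of the singularity, we first cut the orbits at their free times.

\begin{prop}\label{limit}
$\lim_{t\to-\infty}(p(t)-t\alpha(c))=0$.
\end{prop}
\begin{proof}
The limit $h_0\ge0$ exists by monotonicity. Suppose $h_0>0$, and choose $\eps,L$ with $3\eta<h_0$. Taking $t=-n$, we find ergodic measures $\mu_n$ with
$$b\notin\supp\mu_n,\qquad h_{\mu_n}>3\eta,\qquad\int f\,d\mu_n\to\alpha(c).$$
In the natural extension of $\mu_n$, the event that $0$ is free has positive probability, say $1/r_n$. Indeed, otherwise $\mu_n\{\rho=\infty\}>0$ by Lemma \ref{count}(b). Then Lemma \ref{count}(a) and the Shannon--McMillan--Breiman theorem would give $h_{\mu_n}\le\eta$.

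Let $\mathcal W$ be the set of binary words $w$ whose dyadic interval meets $\{\rho=|w|\}$. Each has length $1$ or length greater than $L$, and $W:=\sum_{w\in\mathcal W}e^{-2\eta|w|}<\infty$. Condition on $0$ being free, and cut the binary expansion of $x_0$ at the free times. This gives a shift invariant probability $\nu_n$ on sequences $\mathbf w=(w_0,w_1,\dots)$ of words of $\mathcal W$. The two-sided sequence of words determines the orbit, so the formulas of Kac and Abramov give
$$\int|w_0|\,d\nu_n=r_n,\qquad h_{\nu_n}=r_nh_{\mu_n}.$$

For an invariant probability $\nu$ on such sequences, put
$$\Theta(\nu)=\inf_{k\ge1}\frac1k\sum_{C}\nu(C)\log\frac{e^{-2\eta|C|}}{\nu(C)},$$
where $C$ runs over the cylinders of $k$ words and $|C|$ is their total length. The sum equals $k\log W$ minus a relative entropy with respect to a fixed probability vector. So $\Theta\le\log W$, and $\Theta$ is upper semi-continuous. If $\int|w_0|\,d\nu<\infty$, then $\Theta(\nu)=h_\nu-2\eta\int|w_0|\,d\nu$.

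In particular $\eta r_n\le\Theta(\nu_n)\le\log W$. So $(r_n)$ is bounded and $(\nu_n)$ is tight. Passing to a subsequence, we may assume $\nu_n\to\nu$. Then
$$r:=\int|w_0|\,d\nu<\infty,\qquad h_\nu>2\eta r .$$

Let $x(\mathbf w)$ be the point with expansion $w_0w_1\cdots$, and put
$$\Psi(\mathbf w)=S_{|w_0|}f(x(\mathbf w))-|w_0|\,\alpha(c).$$
All the $\nu_n$ are carried by the closed set where $x(\mathbf w)$ satisfies \eqref{hyp} with $m=|w_0|$ and $\Delta=0$. On this set $\Psi$ is continuous, and it is bounded below by \eqref{closing}. Hence
$$\int\Psi\,d\nu\le\liminf_n\int\Psi\,d\nu_n=\liminf_nr_n\Big(\int f\,d\mu_n-\alpha(c)\Big)=0 .$$
So the $T$-invariant probability $\mu=\frac1r\int\sum_{j<|w_0|}\delta_{T^jx(\mathbf w)}\,d\nu(\mathbf w)$ is minimizing.

The tower over $\nu$ of height $|w_0|$ gives a stationary sequence of binary digits in which the first digit of each word is marked. It has entropy $h_\nu/r>2\eta$, and $\mu$ is obtained by forgetting the marks. Runs of unmarked positions have length at least $L$, so the marks have entropy at most $H(3/L)\le\eta$. Thus $h_\mu>\eta$, which contradicts Proposition \ref{zero}.
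\end{proof}

\section{Multifractal analysis: proof of Theorem B}

\subsection{The level sets with $\alpha\le\alpha(c)$}
Let $x\in E_c(\alpha)$ with $\alpha\in\R$. Then $x_j\neq b$ for all $j$, and $f(x_j)=o(j)$. Fix $\gamma>0$, let $m=\lceil(1+\gamma)n\rceil$, and take $y\in\Fix T^m$ with $d(x,y)\le2^{-m}$. For large $n$ and all $j<n$, we have $d(x_j,y_j)\le2^{-\gamma n}$ and $d(x_j,b)\ge2^{-\gamma n/2}$. By \eqref{basic} and $f\le0$,
$$S_mf(y)\le S_nf(y)\le S_nf(x)+1 .$$
Given $\alpha'>\alpha$, we take $\gamma$ small and obtain, for infinitely many $m$, a point $y$ with
\begin{equation}\label{cover}
y\in\Fix T^m,\qquad S_mf(y)\le m\alpha',\qquad d(x,y)\le2^{-m}.
\end{equation}
Thus $\alpha\ge\alpha(c)$. In other words, $E_c(\alpha)=\emptyset$ for $\alpha<\alpha(c)$.

Now let $\alpha=\alpha(c)>-\infty$, so that $b$ is not periodic, and let $t_c<t<0$. At most $Z_m(t)e^{-tm\alpha'}$ points $y$ satisfy the first two conditions in \eqref{cover}. By Proposition \ref{crit}, $Z_m(t)\le e^{mp(t)+o(m)}$. Covering $E_c(\alpha(c))$ by the balls of radius $2^{-m}$ around these points, we get
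$$D_c(\alpha(c))\log2\le p(t)-t\alpha' .$$
Let $\alpha'\downarrow\alpha(c)$ and then $t\downarrow t_c$. The right side tends to $0$, by continuity if $t_c$ is finite and by Proposition \ref{limit} otherwise. Hence $D_c(\alpha(c))=0=p_c^*(\alpha(c))$. With (III), this proves (2) and the formula in (1).

\subsection{The other level sets are not empty}
By \eqref{plow}, the concave function $p_c^*$ is non-negative between $\alpha(c)$ and $\beta(c)$, and $p_c^*(-\log2)=\log2$. So $D_c>0$ on $(\alpha(c),\beta(c))$. The set $E_c(\beta(c))$ carries $\mu_{\max}$.

It remains to treat $\alpha(c)>-\infty$, which is the infimum of the averages of $f$ over cycles \cite[Proposition 2.1]{FSS2}. We may assume that no cycle attains it. Choose distinct cycles $O_i$, none meeting the orbit of $b$, with averages $a_i\to\alpha(c)$. Let $w_i$ be a period of the binary expansion of a point of $O_i$. The points whose expansions are tails of $\cdots w_iw_iw_{i+1}w_{i+1}\cdots$ stay at a positive distance from $b$, because they land on $O_{i+1}$ and accumulate only on $O_i$.

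Let $x$ have the expansion $w_1^{n_1}w_2^{n_2}\cdots$. If $n_{i+1}$ is large enough in terms of $w_i$ and $w_{i+1}$, then by \eqref{basic} the first $k$ times of the $i$-th block contribute $ka_i$ to the Birkhoff sum of $x$, up to an error $C_i$ which depends only on $w_i$ and $w_{i+1}$. Requiring also $n_{i-1}\ge iC_i$, we get $x\in E_c(\alpha(c))$. This completes (1).

\subsection{The shape of the spectrum}
By Theorem A, $p'$ is an analytic diffeomorphism from $(t_c,\infty)$ onto $(\alpha_*(c),\beta(c))$. For $\alpha=p'(t)$ we have $p_c^*(\alpha)=p(t)-t\alpha$ and $(p_c^*)''(\alpha)=-1/p''(t)$. This gives (3).

If $t_c=-\infty$, then $\alpha_*(c)=\lim_{t\to-\infty}p(t)/t=\alpha(c)$. If $t_c$ is finite and $\alpha(c)\le\alpha\le\alpha_*(c)$, then $p(t)-t\alpha$ is smallest at $t=t_c$. Its value there is $\log2$ if $t_c=0$, and $t_c(\alpha(c)-\alpha)$ if $t_c<0$. This gives (4). \qed

\section{The size of $\{c:-\infty<t_c<0\}$}

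\subsection{Slowly recurrent singularities}
The next proof uses binding periods in the sense of Benedicks and Carleson \cite{BC}, which were brought to this problem in \cite{FSS2}.

\begin{prop}\label{slow}
Suppose that $m_c^*>-\infty$ and $\log d(b_k,b)=o(k)$. Then every $\kappa<m_c^*-\log2$ is a floor. If moreover $p(t)>t(m_c^*-\log2)$ for all $t<0$, then $t_c=-\infty$.
\end{prop}
\begin{proof}
For $q\ge4$, let $\lambda(q)$ be the least $k\ge1$ with $d(b_k,b)<q2^{k-q}$. Then $\lambda(q)\le q$, and $\lambda(q)/q\to1$ by hypothesis. Let $q(x)=q$ and $1\le k<\lambda(q)$. Then $d(x_k,b_k)<2^{k+1-q}$ and $d(x_k,b)\ge(q-2)2^{k-q}$. By \eqref{depth} and \eqref{basic},
\begin{equation}\label{bind}
q(x_k)\le q-k,\qquad f(x_k)\ge f(b_k)-\frac4{q-2}.
\end{equation}
Fix $\gamma>0$ with $\kappa+\gamma<m_c^*-\log2$. There is $q_0\ge4$ such that, for $q(x)=q\ge q_0$,
\begin{equation}\label{bindsum}
S_{\lambda(q)}f(x)\ge-q\log2+S_{\lambda(q)-1}f(b_1)-8\ge(\kappa+\gamma)\lambda(q).
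\end{equation}
Let $\eps$ be so small, and $L\ge q_0$ so large, that $\lceil(1+\eps)q\rceil-\lambda(q)\le\gamma\lambda(q)/q_0$ for all $q\ge L$.

Take $x,m,\Delta$ as in Definition \ref{floor}; we may assume $m\ge2$. Go through the times $j=0,\dots,m-1$ in order, skipping those which lie in a binding period already started. If $q(x_j)\ge q_0$, start the {\em binding period} $[j,j+\lambda(q(x_j)))$. Otherwise call $j$ {\em unbound}; in that case $f(x_j)\ge-q_0$. Let $P$ be the total length of the binding periods. Since $q$ is bounded outside $Y$, we have $P\le m+\Delta+O(1)$.

As $\rho(x)\ge m$, each time $i<m$ lies in the shadow of some $j\le i$ with $x_j\in Y$. This $j$ belongs to a binding period, which starts at some $j'\le j$. Put $q'=q(x_{j'})$. By \eqref{bind}, $q'\ge L$, and the shadow of $j$ lies in $[j',j'+\lceil(1+\eps)q'\rceil)$. If $i$ is unbound, it is not among the first $\lambda(q')$ times of this interval. So there are at most $\gamma P/q_0$ unbound times. By \eqref{bindsum}, $f\le0$ and $\kappa<0$,
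$$S_mf(x)\ge(\kappa+\gamma)P-\gamma P\ge\kappa m-C .$$
Thus $\kappa$ is a floor.

For the last assertion, note that $t_c<0$ by (II). If $t_c$ were finite, we could choose the floor $\kappa$ with $p(t_c)>t_c\kappa$. By Proposition \ref{crit}, $p$ would be analytic near $t_c$. This is impossible, because $p(t)-t\alpha(c)$ vanishes on the left of $t_c$ and is positive on the right.
\end{proof}

\subsection{Proof of Theorem C(1)}
For almost every $c$ the averages in (II) converge to $-\log2$, and this implies $\log d(b_k,b)=o(k)$. By \eqref{plow} and Proposition \ref{slow}, it suffices to prove that $\alpha(c)<-2\log2$ almost everywhere.

We use $b$ as the parameter. Let $g(x)=\log|2\sin\pi x|$ and $X_n(b)=\sum_{k=1}^{n-1}g((2^k-1)b)$. By the Borel--Cantelli lemma, $\inf_kk^2d(b_k,b)>0$ for almost every $b$. Take $y\in\Fix T^n$ with $d(y,b)\le2^{-n}$. By \eqref{basic},
\begin{equation}\label{nearb}
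n\alpha(c)\le S_nf(y)\le\log\frac{\pi}{2^n}+S_{n-1}f(b_1)+\sum_{k=1}^{n-1}\log\Big(1+\frac{2^{k+1-n}}{d(b_k,b)}\Big).
\end{equation}
For almost every $b$ this gives $n(\alpha(c)+2\log2)\le X_n(b)+O(\log^2n)$. So it is enough to show that each set
$$\mathcal B_C=\{b:X_n(b)\ge-C\log^2n\text{ for all }n\ge2\}$$
has measure zero.

Suppose that $\xi\ne\frac12$ is a density point of $\mathcal B_C$. The function $g_\xi=g(\cdot-\xi)$ has mean zero and Fourier coefficients $\widehat{g_\xi}(j)=-\zeta^j/(2|j|)$, where $\zeta=e^{-2\pi i\xi}$. Its $k$-th image under the transfer operator of $T$ therefore has $L^2$-norm $O(2^{-k})$. By Gordin's central limit theorem \cite{Gordin}, summability of these norms implies that $S_mg_\xi/\sqrt m$ converges in law to a centred normal distribution. The variance is
$$\int g_\xi^2+2\sum_{k\ge1}\int g_\xi\cdot g_\xi\circ T^k=\sum_{j\text{ odd}}\Big|\sum_{k\ge0}\widehat{g_\xi}(2^kj)\Big|^2\ge\frac14\Big|\zeta+\frac{\zeta^2}2+\frac{\zeta^4}4+\cdots\Big|^2 .$$
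The last expression vanishes only if $\zeta^2=\zeta^4=\dots=-\zeta$, that is, if $\xi=\frac12$. So the variance is positive.

Let $b$ be uniformly distributed in the dyadic interval of length $2^{-N}$ containing $\xi$. Then $x=T^Nb$ is uniform on $\T$. Put $m=N^4$. With probability tending to one, $d(x_k,\xi)\ge2^{-N/2}$ for all $k<m$. In that case \eqref{basic} and $g\le\log 2$ give
$$X_{N+m}(b)\le N\log2+S_mg_\xi(x)+2m2^{-N/2}.$$
The event $S_mg_\xi(x)<-N^2$ has probability bounded away from zero as $N\to\infty$. So the same is true of the event $b\notin\mathcal B_C$. This contradicts the choice of $\xi$. \qed

\subsection{Non-recurrent singularities and proof of Theorem C(2)}

\begin{lemma}\label{first}
Suppose $d(b_k,b)\ge2^{-M}$ for all $k\ge1$, where $M\in\N$, and let $L\ge M+3$. Then the first return map to $Y$ is given by an inducing scheme, and $Q(t,s)\ge0$ for $s<p(t)$. On each branch $J$ the integer $n=q-M-1$ is constant, $1\le n\le R$, and
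\begin{equation}\label{follow}
|S_nf(x)-S_nf(b_1)+n\log2|\le C_M\qquad(x\in J),
\end{equation}
where $C_M$ depends only on $M$.
\end{lemma}
\begin{proof}
The domains of the first return map are pieces $J$ of depth $L+R$, and $b$ does not return. Let $x\in J$ and $n=q(x)-M-1$. For $1\le k<n$ we have $d(x_k,b_k)<2^{k-n-M}$. Hence $d(x_k,b)>2^{-M-1}$, $x_k\notin Y$, and $|f(x_k)-f(b_k)|\le4\cdot2^{k-n}$. With \eqref{depth}, this gives $R\ge n$ and \eqref{follow}. Since $L+R>q(x)$, $q$ is constant on $J$. The sum in \eqref{dist} is at most $2^{M+2}+1/\delta$.

Every periodic point is induced or lies in $K_\delta$. So $Q(t,s)<0$ implies $p(t)\le\max\{s,p(t;\delta)\}$, by \eqref{Zlow} and Lemma \ref{Qp}(b). By Lemma \ref{gap}, this means $p(t)\le s$.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
The rational point $b=\frac12-c$ is periodic exactly when the denominator of $c$ is $\equiv2\pmod4$. In that case $t_c=0$ by (II). Otherwise $b$ is strictly preperiodic, $S_nf(b_1)=nm_c^*+O(1)$ with $m_c^*$ finite, and Lemma \ref{first} applies.

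For large $k$, the interval $(b,b+2^{-k}]$ lies in $Y$ and is mapped onto $\T$ by $T^k$. So it contains a point with $R\le k$ and $n\ge k-M-2$. By \eqref{follow}, there are thus infinitely many branches on which $\Phi-(m_c^*-\log2)R$ is uniformly bounded. By (P1), for each $t$ we have $Q(t,s)>0$ for some $s>t(m_c^*-\log2)$. Lemma \ref{Qp}(a) gives $p(t)>t(m_c^*-\log2)$, and Proposition \ref{slow} gives $t_c=-\infty$.
\end{proof}

\subsection{Proof of Theorem C(3)}
We shall find the parameters near $c=b=\frac14$. Put $\varphi(x)=\log|\sin\pi(x-\frac14)|$ and $\psi(x)=\log|\sin\pi(x+\frac14)|$. Then $e^{\varphi(x)+\psi(x)}=\frac12|\cos2\pi x|$, so the duplication formula gives
$$|\sin2\pi x_r|\le4^r\exp\big(S_r\varphi(x)+S_r\psi(x)\big).$$
The function $\psi\le0$ vanishes only at $\frac14$, which is not fixed by $T$. Hence $\psi+\psi\circ T\le-6\theta$ for some $\theta\in(0,\frac1{10}]$, and
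\begin{equation}\label{quarter}
S_r\varphi(x)\ge r(3\theta-2\log2)-1\qquad\text{if }d(x_r,\tfrac14)\le\tfrac18 .
\end{equation}
Fix $0<\gamma\le\theta/3$, and put $\chi=3\gamma-\log2$ and $a=\chi-\log2$. We shall choose large integers $B$, $L$, $N$, in this order.
\smallskip

{\em Step 1: the blocks.} Let $I_w$ be the dyadic interval of a word $w$. If $110$ occurs among the first $r$ digits of $x$, then $d(x,\frac14)\ge2^{-r}$. Let $\mathcal V$ be the set of words $v$ of length $B$ which begin with $110$ and satisfy
$$|S_B\varphi+B\log2|\le\gamma B\quad\text{on }I_{v110}.$$
We claim that $\#\mathcal V\ge2^{B-4}$ for large $B$. Outside a set whose measure tends to zero, $x$ satisfies $|S_B\varphi(x)+B\log2|\le\gamma B/2$ and $d(x_k,\frac14)\ge B^{-2}$ for $k<B$. The $2^{B-3}$ candidate intervals $I_{v110}$ have total length $1/64$, so at least half of them contain such a point $x$. Let $x'$ lie in the same interval. For $k<B$, the points $x_k$ and $x_k'$ are within $2^{k-B-3}$ of each other, and at least this far from $\frac14$. By \eqref{basic}, $|\varphi(x_k)-\varphi(x'_k)|=O(\min\{1,B^22^{k-B}\})$. The sum over $k$ is $O(\log B)$, which proves the claim.

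We need one more block, $v_+=110^{B-2}$. For $x\in I_{v_+110}$ and $2\le k<B$ we have $x_k\in2^{k-B}[\frac34,\frac78)$, so $\varphi(x_k)=-\frac12\log2+O(2^{k-B})$. Hence $|S_B\varphi+\frac B2\log2|\le\gamma B$ on $I_{v_+110}$ for large $B$.

Call $b$ {\em admissible} if its expansion is $010^{N-2}v_1v_2\cdots$ with all $v_i\in\mathcal V\cup\{v_+\}$. Then $|b-\frac14|\le2^{-N}$, and $d(b_k,\frac14)\ge2^{-B-3}$ for $k\ge1$. Put $M=B+4$. For large $N$ we get
$$d(b_k,b)\ge2^{-M},\qquad|f(b_k)-\varphi(b_k)|\le\gamma\qquad(k\ge1).$$

{\em Step 2: steering the orbit of $b$.} Let $n_i=N+iB$ and
$$\Sigma_n(b)=\sum_{k=1}^{n-1}\big(\log|\sin\pi(2^k-1)b|-\chi\big)=S_{n-1}f(b_1)-(n-1)\chi.$$
For admissible $b$, Step 1 shows that
\begin{equation}\label{incr}
\frac{\Sigma_{n_{i+1}}(b)-\Sigma_{n_i}(b)}B\in
\begin{cases}[-5\gamma,-\gamma]&\text{if }v_{i+1}\in\mathcal V,\\ [\frac12\log2-5\gamma,\ \frac12\log 2]&\text{if }v_{i+1}=v_+ .\end{cases}
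\end{equation}
If two admissible points share their first $n$ digits, their values of $\Sigma_n$ differ by at most $2^{M+1}$, by \eqref{basic}.

We choose the blocks inductively. Given $v_1,\dots,v_i$, let $b^{(i)}$ be the admissible point obtained by continuing with $v_+$ forever. If $\Sigma_{n_i}(b^{(i)})<\sqrt{n_i}$, the step is {\em forced} and we take $v_{i+1}=v_+$. Otherwise we allow any $v_{i+1}\in\mathcal V$. Let $\mathcal C$ be the set of all resulting points.

For $b\in\mathcal C$ put $e_i=\Sigma_{n_i}(b)-\sqrt{n_i}$. For large $N$, \eqref{incr} gives $|e_{i+1}-e_i|\le B$. It also gives $e_{i+1}\ge e_i$ if $e_i<-2^{M+1}$, and $e_{i+1}\le e_i$ if $e_i>2^{M+1}$. For $1\le k\le N$ we have $\varphi(b_k)=-\frac12\log2+O(2^{k-N})$, so $\Sigma_n(b)\ge\gamma n-O(1)$ for $n\le N$. It follows that
\begin{equation}\label{drift}
\sqrt n-C_1\le S_nf(b_1)-n\chi\le\sqrt n+C_2\qquad(n\ge1,\ b\in\mathcal C),
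\end{equation}
where $C_1$ depends on $\gamma$ and $B$ but {\em not} on $N$.

By \eqref{incr} and \eqref{drift}, at most $15\gamma i$ of the first $i$ steps are forced when $i$ is large. If the other blocks are chosen uniformly at random, each dyadic interval of length $2^{-n_i}$ gets mass at most $2^{-(B-4)(1-15\gamma)i}$. By the mass distribution principle,
\begin{equation}\label{dimC}
\dim_H\mathcal C\ge(1-4/B)(1-15\gamma).
\end{equation}

{\em Step 3: $-\infty<t_c<0$ for $b\in\mathcal C$.} The orbit of $b$ misses $O=\{\frac13,\frac23\}$, and we use this cycle to define the pieces. Let $L\ge M+3$ and $N\ge L+4$. Then $Y=[\frac14-\frac13 2^{-L},\frac14+\frac13 2^{-L})$ and $B(b,2^{-L-2})\subset Y$. By \eqref{basic}, $f\ge\varphi-\theta$ outside $Y$ once $N$ is large in terms of $L$.

Use the scheme of Lemma \ref{first}, and write $r=R-n$ on each branch. We estimate the first $n$ terms of $\Phi$ by \eqref{follow} and \eqref{drift}, and the other $r$ terms by \eqref{quarter}. Since $a\le\theta-2\log2$,
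\begin{equation}\label{gain}
\Phi-aR\ge\sqrt n-C_1-C_M-1+\theta r\ge\tfrac12\sqrt n+\theta r .
\end{equation}
The second inequality holds for $L$ large, independently of $N$, because $n\ge L-M-1$.

The point $x_J$ lies in $B(b,2^{-n-M})$, where $T^n$ is injective. So $J$ is determined by $n$, $r$ and the point $T^nx_J\in\mathcal A_r$. As $\#\mathcal A_r\le2^r$, (P1) gives
$$e^{Q(t,ta)}\le\sum_{n\ge1}\sum_{r\ge0}2^re^{t(\sqrt n/2+\theta r)}<1$$
for all sufficiently negative $t$. For these $t$, Lemma \ref{first} and \eqref{plow} give $ta\ge p(t)\ge t\alpha(c)$. On the other hand, \eqref{nearb} and \eqref{drift} give $\alpha(c)\le a$. Thus $\alpha(c)=a$ and $-\infty<t_c<0$.
\smallskip

{\em Step 4: $\alpha_*(c)>\alpha(c)$.} By Lemma \ref{gap}, $p(t_c;\delta)<p(t_c)=t_ca$. Hence $p(t;\delta)<ta$ for all $t$ in some neighbourhood of $t_c$ contained in $(-\infty,0)$. By \eqref{gain}, $|\Phi|\le|a|R$. For such $t$, \eqref{follow}, \eqref{drift} and \eqref{landing} give
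$$\sum_J\sup_J\,(R+|\Phi|)e^{t(\Phi-aR)}\le C\sum_{n,r}(n+r)e^{t\sqrt n}e^{-tar}A_r(t)<\infty .$$
So the convex function $t\mapsto Q(t,ta)$ is finite, hence continuous, near $t_c$. It is non-negative for $t>t_c$, because $ta<p(t)$ there. Thus $Q(t_c,t_ca)\ge0$.

Let $\nu$ be the Gibbs measure of $t_c(\Phi-aR)$, and put $V=\int(\Phi-aR)\,d\nu$. By \eqref{gain}, $V>0$. By (P2), $\int R\,d\nu<\infty$ and $h_\nu+t_cV\ge0$. For any $t$, (P2) and Lemma \ref{Qp}(a) with $s\downarrow p(t)$ give
$$(p(t)-ta)\int R\,d\nu\ge h_\nu+tV\ge(t-t_c)V .$$
Therefore $\alpha_*(c)=p'(t_c+)\ge a+V/\int R\,d\nu>a=p'(t_c-)$.

Letting $\gamma\to0$ and $B\to\infty$ in \eqref{dimC}, we see that the parameters in Theorem C(3) form a set of dimension one. For each of them, Theorem B shows that $D_c$ is affine on the left of $\alpha_*(c)$ and strictly concave on the right. So $D_c$ is not analytic there. \qed

\end{document}
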